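\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\newtheorem*{thmsa}{Theorem S1}
\newtheorem*{thmsb}{Theorem S2}
\newtheorem*{thmsc}{Theorem S3}
\newtheorem*{thmgm}{Theorem GM}
\newtheorem*{thmhk}{Theorem HK}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\M{{\mathfrak M}}
\def\NN{{\mathfrak N}}
\def\aug{{\mathfrak a}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\spann{\operatorname{span}}
\def\lbs{LB$_{\rm s}$}

\title{Hereditarily hypercyclic operator groups\\ on direct sums and inductive limits}
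\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin proved that a locally convex space with non-weak topology
carries hereditarily hypercyclic operator groups whenever it has an
$\ell_1$-sequence with dense span. We construct such groups on a
class of spaces which have no such sequence. The class contains the
space of test functions and every direct sum of a sequence of
separable infinite dimensional Fr\'echet spaces. This solves a
problem of Shkarin. It also follows that if an inductive limit of a
sequence of separable Banach spaces carries a hypercyclic operator,
then it carries a hereditarily hypercyclic group indexed by $\Z^k$
for every $k$.

We determine exactly which index groups can be used. An infinite
group has a hereditarily hypercyclic action on all spaces of our
class if and only if it is countable and is locally indicable modulo
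a finite normal subgroup. We also show that hypercyclic groups with
a continuous parameter need not exist on these spaces.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, and topological vector spaces
are Hausdorff and non-zero. We put $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. An operator is a continuous linear map. The
operators from $X$ to $Y$ form the space $L(X,Y)$, and $L(X)=L(X,X)$,
$X'=L(X,\K)$.

\subsection{Notation and definitions}

Direct sums and inductive limits of locally convex spaces are taken
in the locally convex category. The product and the direct sum of a
sequence of copies of $\K$ are denoted by $\omega$ and $\phi$. An
\lbs-{\it space} is the inductive limit of an increasing sequence of
separable Banach spaces, which are called its {\it steps}. A locally
convex topology is {\it weak} if the kernel of every continuous
seminorm has finite codimension. An $\ell_1$-{\it sequence} is a null
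sequence $\{x_n\}$ such that $\sum a_nx_n$ converges for all
$a\in\ell_1$. Following \cite{sh1}, we write $\M$ for the class of
locally convex spaces with non-weak topology that contain an
$\ell_1$-sequence with dense span.

A family $\{T_a:a\in A\}$ in $L(X)$ is {\it universal} if
$\{T_ax:a\in A\}$ is dense in $X$ for some $x$. For infinite $A$, it
is {\it hereditarily universal} if $\{T_a:a\in B\}$ is universal for
every infinite $B\subseteq A$. An operator is {\it hypercyclic} or
{\it hereditarily hypercyclic} if the sequence of its powers has the
corresponding property. Hereditarily hypercyclic operators are
topologically mixing \cite[Proposition~1.1]{sh1}.

Let $G$ be an infinite group. An {\it operator group}
$\{T_g\}_{g\in G}$ is a family in $L(X)$ with $T_1=I$ and
$T_{gh}=T_gT_h$. We call it {\it hereditarily hypercyclic} if it is
hereditarily universal. When the index group is the topological
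group $\R^k$ or $\C^k$, we use the convention of \cite{sh1} instead:
$\{T_{t_n}:n\in\N\}$ must be universal whenever $|t_n|\to\infty$. For
$\Z^k$ the two conventions agree. A group $\{T_t\}_{t\in\R^k}$ is
{\it strongly continuous} if all maps $t\mapsto T_tx$ are continuous.
It is {\it uniformly continuous} if they are continuous uniformly for
$x$ in some neighborhood of zero.

A group is {\it locally indicable} if each of its non-trivial finitely
generated subgroups has a homomorphism onto $\Z$. Torsion free
abelian groups and free groups are locally indicable, and the
property passes to subgroups and extensions.

\subsection{Results}

By the work of Ansari \cite{ans}, Bernal-Gonz\'alez \cite{ber} and
Bonet and Peris \cite{bp}, hypercyclic operators exist on all
separable infinite dimensional Fr\'echet spaces. Their constructions
rest on a theorem of Salas \cite{sal} about the identity plus a
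backward weighted shift. Shkarin developed this method into the
following result \cite[Theorem~1.3]{sh1}; see also \cite{sh2}.

\begin{thmsa}
For every $k\in\N$, each space from $\M$ carries a uniformly
continuous hereditarily hypercyclic group $\{T_t\}_{t\in\K^k}$.
\end{thmsa}

Less is known when no bounded set has dense span. Bonet, Frerick,
Peris and Wengenroth \cite{bfpw} found hypercyclic operators on the
direct sum of a sequence of copies of $\ell_1$ and on the space
${\mathcal D}(\Omega)$ of test functions. Shkarin
\cite[Theorems~1.13 and~1.14]{sh1} extended this to direct sums of
spaces from $\M$, and to direct sums of separable Fr\'echet spaces
with infinitely many infinite dimensional summands. He also obtained
the next characterization, see \cite[Theorem~1.11]{sh1} and
\cite[Theorem~1.7]{sh3}.

\begin{thmsb}
An infinite dimensional \lbs-space $X$ with steps $X_n$ carries a
hypercyclic operator if and only if either some $X_n$ is dense in
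$X$, or $\overline{X}_{n+1}/\overline{X}_n$ is infinite dimensional
for infinitely many $n$. In the first case $X\in\M$.
\end{thmsb}

Outside $\M$, these constructions build the operator together with
one dense orbit, and they do not give hereditary hypercyclicity. In
fact, Caraballo, F\'avaro and Pinto \cite{cfp} have recently shown
that the operator of \cite{bfpw} on ${\mathcal D}(\Omega)$ is not
mixing. Problem~13.1 of \cite{sh1} asks whether a countable direct
sum of separable infinite dimensional Banach spaces carries a
hereditarily hypercyclic operator. We obtain whole groups of such
operators on every space of the following class.

\begin{definition}\label{defN}
A topological vector space $X$ belongs to the class $\NN$ if it is
separable and there are a direct sum $F=\bigoplus_{n=0}^\infty F_n$,
in which each $F_n$ is a Banach space or $\omega$, and operators
$J\in L(F,X)$ and $P\in L(X,F)$ such that $P_nJ(F_n)$ is infinite
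dimensional for every $n$. Here $P_n:X\to F_n$ are the components
of~$P$.
\end{definition}

Neither local convexity nor completeness of $X$ is assumed, and the
range of $J$ need not be dense. Since $P$ maps each bounded set into
finitely many summands, no bounded subset of $X$ has dense span. Thus
$\NN$ is disjoint from $\M$.

\begin{theorem}\label{main}
Let $X\in\NN$ and let $G$ be a non-trivial countable locally
indicable group. Then $X$ carries a hereditarily hypercyclic operator
group $\{T_g\}_{g\in G}$.
\end{theorem}

For example, $G$ may be any non-zero countable subgroup of $\K^k$ or
a non-trivial countable free group. The case $G=\Z$ of the next
corollary solves Problem~13.1 of \cite{sh1}.

\begin{corollary}\label{sums}
Let $X$ be the direct sum of a sequence of separable locally convex
spaces, infinitely many of which belong to $\M$ or are infinite
dimensional Fr\'echet spaces. Then the conclusion of
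Theorem~$\ref{main}$ holds for $X$. It also holds for
${\mathcal D}(\Omega)$, where $\Omega\subseteq\R^d$ is open and
non-empty. In particular, each of these spaces carries an invertible
hereditarily hypercyclic operator.
\end{corollary}

The classes $\M$ and $\NN$ together account for all spaces in
Theorem~S2, which can therefore be strengthened as follows.

\begin{theorem}\label{lb}
For an \lbs-space $X$ the following are equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{lb}.1)]$X$ carries a hypercyclic operator$;$
\item[\rm(\ref{lb}.2)]$X\in\M\cup\NN;$
\item[\rm(\ref{lb}.3)]for every $k\in\N$, $X$ carries a hereditarily
hypercyclic group $\{T_t\}_{t\in\Z^k};$
\item[\rm(\ref{lb}.4)]$X$ carries an invertible hereditarily
hypercyclic operator.
\end{itemize}
\end{theorem}

Up to a finite kernel, the class of groups in Theorem~\ref{main}
cannot be enlarged.

\begin{theorem}\label{groups}
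For an infinite group $G$ the following are equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{groups}.1)]every $X\in\NN$ carries a hereditarily
hypercyclic group $\{T_g\}_{g\in G};$
\item[\rm(\ref{groups}.2)]every \lbs-space with a hypercyclic operator
and no dense step carries a hereditarily hypercyclic group
$\{T_g\}_{g\in G};$
\item[\rm(\ref{groups}.3)]$G$ is countable and has a finite normal
subgroup $N$ such that $G/N$ is locally indicable.
\end{itemize}
\end{theorem}

Our groups are discrete, while those of Theorem~S1 have a continuous
parameter. This difference cannot be removed.

\begin{theorem}\label{cont}
Let $k\in\N$.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{cont}.1)]If a sequentially complete locally convex
space carries a uniformly continuous hereditarily hypercyclic group
$\{T_t\}_{t\in\R^k}$, then it belongs to $\M$.
\item[\rm(\ref{cont}.2)]There is a separable infinite dimensional
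Banach space $A$ such that no strongly continuous group
$\{T_t\}_{t\in\R^k}$ on $\bigoplus_{n=1}^\infty A$ has a dense orbit.
\item[\rm(\ref{cont}.3)]The space $\bigoplus_{n=1}^\infty\ell_2$
carries a strongly continuous hereditarily hypercyclic group
$\{T_t\}_{t\in\R^k}$.
\end{itemize}
\end{theorem}

As in \cite{ans,ber,bp,sh1}, our operators perturb the identity by a
matrix written in a biorthogonal system. The idea of orbits that wait
in one summand and then make a long excursion comes from \cite{bfpw}.
In place of weighted shifts we use finite pieces of the regular
representation of $G$. Local indicability allows us to bring these
pieces to triangular form.

\section{Group algebras of locally indicable groups}

For a subset $C$ of a group $G$, let $\K[C]$ be the span of $C$ in
the group algebra $\K[G]$. Let $\aug=\spann\{g-1:g\in G\}$ be the
augmentation ideal. The first lemma is a special case of the known
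fact that locally indicable groups are conservative, see Howie and
Schneebeli \cite{hs} and Gersten \cite{ger}. We include a proof,
which is a form of the usual tower argument.

\begin{lemma}\label{cons}
Let $G$ be locally indicable and let $A$ be an $n\times n$ matrix
with entries in $\aug$. If a column $v\in\K[G]^n$ satisfies $Av=v$,
then $v=0$.
\end{lemma}

\begin{proof}
Choose finite sets $\Sigma$ and $S\ni1$ such that the entries of $v$
lie in $\K[\Sigma]$ and those of $A$ lie in $\K[S]$. Put
$\Delta=(S\Sigma)^{-1}S\Sigma$. For a subgroup $H$ of $G$, the vector
space $\K[G/H]$ with basis $G/H$ is a left $\K[G]$-module. Hence the
matrix $M=1-A$ acts on $\K[G/H]^n$. Call $H$ {\it good} if $M$ is
injective on the space of columns supported by $\Sigma H/H$. This
property depends only on which elements of $S\Sigma$ lie in the same
left coset of $H$, that is, on $H\cap\Delta$. The group $G$ is good,
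because $\aug$ annihilates $\K[G/G]$.

Take a good $H$ with $H\cap\Delta$ as small as possible. We may
assume that $H$ is generated by $H\cap\Delta$. Suppose that
$H\neq\{1\}$. Then $H$ has a normal subgroup $N$ such that $H/N$ is
infinite cyclic, with generator $t$. Since $N\cap\Delta$ is a proper
subset of $H\cap\Delta$, the group $N$ is not good. Hence $Mw=0$ for
some non-zero $w$ in the space $Q\subseteq\K[G/N]^n$ of columns
supported by $\Sigma H/N$.

The group $H/N$ acts freely on $G/N$ from the right. This makes
$\K[G/N]^n$ and $Q$ free modules over $\K[t,t^{-1}]$, and $M$ is a
module map. Write $w=w'(t-1)^j$ with $w'\in Q\setminus Q(t-1)$. Then
$Mw'=0$. The natural map $\pi:\K[G/N]^n\to\K[G/H]^n$ commutes with
$M$, and its kernel on $Q$ is $Q(t-1)$. So $\pi w'$ is a non-zero
column supported by $\Sigma H/H$ with $M\pi w'=0$, although $H$ is
good. This contradiction shows that $H=\{1\}$, and therefore $v=0$.
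\end{proof}

\begin{lemma}\label{flag}
Let $G$ be locally indicable and let
$C_0\subseteq\dots\subseteq C_r$ be non-empty finite subsets of $G$.
Then $\K[C_r]$ has a basis $\xi_1,\dots,\xi_d$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{flag}.1)]each $\K[C_m]$ is spanned by the $\xi_j$ that
it contains$;$
\item[\rm(\ref{flag}.2)]if $g\in G$ and $g\xi_j\in\K[C_r]$, then
$(g-1)\xi_j\in\spann\{\xi_i:i<j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=\K[C_r]$ and $d=\dim W$. No non-zero subspace $V$ of $W$ is
contained in $\aug V=\spann\{av:a\in\aug,\ v\in V\}$. Otherwise a
basis of $V$, written as a column, would contradict Lemma~\ref{cons}.
We choose subspaces $W=V_d\supset\dots\supset V_0=\{0\}$ with
\begin{equation}\label{fl}
\dim V_j=j\quad\text{and}\quad W\cap\aug V_j\subseteq V_{j-1}\qquad
\text{for $1\leq j\leq d$}.
\end{equation}
Suppose that $V_d,\dots,V_j$ have been chosen and $j\geq1$. Then
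$W\cap\aug V_j\subseteq V_j$. This is trivial for $j=d$, and for
$j<d$ it follows from $W\cap\aug V_{j+1}\subseteq V_j$. The inclusion
is proper by the opening observation. Let $V_{j-1}$ be any hyperplane
of $V_j$ containing $W\cap\aug V_j$.

Now take $\xi_j\in(V_j\setminus V_{j-1})\cap\K[C_m]$ with $m$ as
small as possible. Then (\ref{flag}.2) follows from (\ref{fl}). If
some $v\in\K[C_m]$ lies in $V_j\setminus V_{j-1}$, then
$\xi_j\in\K[C_m]$, and subtracting a multiple of $\xi_j$ moves $v$
into $V_{j-1}\cap\K[C_m]$. Induction on $j$ gives (\ref{flag}.1).
\end{proof}

\section{Biorthogonal sequences and the class $\NN$}

\begin{lemma}\label{factor}
Let $p$ be a continuous seminorm on a locally convex space $X$, and
let $\{y_i\}_{i\in\N}$ be an $\ell_1$-sequence in $X$ whose span is
infinite dimensional modulo $\ker p$. Then there are
$R\in L(\ell_1,X)$ and $Q\in L(X,\ell_1)$ such that $Q$ vanishes on
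$\ker p$ and $QR$ has infinite rank.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there are functionals $f_i$, $i\in\N$,
with $|f_i|\leq p$, which separate the points of $\spann\{y_i\}$
modulo $\ker p$. Put $Ra=\sum a_iy_i$ and
$Qx=\{2^{-i}f_i(x)\}_{i\in\N}$.
\end{proof}

\begin{proposition}\label{examples}
The following spaces belong to $\NN$$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{examples}.1)]the direct sums described in
Corollary~$\ref{sums};$
\item[\rm(\ref{examples}.2)]any separable inductive limit $X$ of
Fr\'echet spaces $X_0\subseteq X_1\subseteq\dots$ such that for each
$n$ there is a continuous seminorm $p_n$ on $X$ vanishing on $X_n$,
with some $X_m$ infinite dimensional modulo $\ker p_n;$
\item[\rm(\ref{examples}.3)]any \lbs-space with steps $X_n$ such that
$\overline{X}_{n+1}/\overline{X}_n$ is infinite dimensional for
infinitely many $n;$
\item[\rm(\ref{examples}.4)]the product of a space from $\NN$ and any
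separable topological vector space.
\end{itemize}
\end{proposition}

\begin{proof}
A separable infinite dimensional Fr\'echet space either belongs to
$\M$ or is isomorphic to $\omega$, see \cite[Section~1.2]{sh1}. For a
summand from $\M$ use the operators of Lemma~\ref{factor}, with any
$p$ whose kernel has infinite codimension. For a summand isomorphic
to $\omega$ use an isomorphism and its inverse. The direct sums of
these operators serve as $J$ and $P$, where $P$ is zero on the
remaining summands. This proves (\ref{examples}.1).

In (\ref{examples}.2), take a sequence in $X_m$ that is linearly
independent modulo $\ker p_n$. After multiplication by suitable
non-zero scalars it tends to zero in the Fr\'echet space $X_m$, so it
is an $\ell_1$-sequence. Lemma~\ref{factor} gives the restriction of
$J$ to $F_n=\ell_1$ and an operator $P_n$ vanishing on $X_n$. Only
finitely many $P_n$ are non-zero on a given step. Hence
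$P=\{P_n\}$ maps $X$ continuously into $F$.

In (\ref{examples}.3), given $n$, pick $m>n$ with
$\dim\overline{X}_m/\overline{X}_n=\infty$. There are $f_i\in X'$,
$i\in\N$, which vanish on $X_n$ and are linearly independent on
$X_m$. Scale them so that the norm of $f_i$ on $X_j$ is at most
$2^{-i}$ for $j\leq i$. Then $p_n=\sum|f_i|$ is continuous on every
step, and (\ref{examples}.2) applies.

For (\ref{examples}.4), compose $J$ and $P$ with the embedding of the
first factor and the projection onto it.
\end{proof}

Discarding some of the summands in Definition~\ref{defN}, we can
arrange that either all $F_n$ are Banach spaces or all $F_n$ equal
$\omega$. From now on we assume this, and we speak of the {\it Banach
case} and the {\it $\omega$-case}. In the Banach case $\|\cdot\|$
denotes the sum of the norms of the components of a vector of $F$.

\begin{lemma}\label{bio}
Let $X\in\NN$ and let $\lambda:\N\to\Z_+$ be any function. Then there
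are $a_j\in F_{\lambda(j)}$, $\psi_j\in F'_{\lambda(j)}$ and
$d_j\in X$ for $j\in\N$ such that, with $x_j=Ja_j$ and
$f_j=\psi_jP_{\lambda(j)}$,
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{bio}.1)]$f_i(x_j)=\delta_{i,j}$ and $f_i(d_j)=0$ for
all $i,j\in\N;$
\item[\rm(\ref{bio}.2)]the vectors $x_j$ and $d_j$ together span a
dense subspace of $X;$
\item[\rm(\ref{bio}.3)]in the $\omega$-case, the first $j$ coordinates
of $a_j$ are zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{s_i\}_{i\in\N}$ be dense in $X$. Suppose that $a_i$ and
$\psi_i$ are defined for $i<j$, and put $m=\lambda(j)$. Consider the
vectors $a\in F_m$ with $f_i(Ja)=0$ for $i<j$ and, in the
$\omega$-case, with the first $j$ coordinates zero. They form a
subspace of finite codimension, so $P_mJ$ has infinite rank on it.
Choose $a_j$ in this subspace so that $P_mJa_j$ lies outside
$L=\spann\{P_mx_i,\ P_ms_i:i<j\}$. Then choose $\psi_j\in F'_m$
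vanishing on $L$ with $\psi_j(P_mJa_j)=1$.

This gives a biorthogonal system with $f_j(s_i)=0$ for $j>i$. It
remains to put $d_i=s_i-\sum_{j\leq i}f_j(s_i)x_j$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{A universality criterion}

The next lemma is a variant of the criterion of Peris \cite{per} for
non-metrizable spaces. Let $X$ be a topological vector space, $Y$ a
Fr\'echet space with a complete invariant metric $\varrho$, and
$R\in L(Y,X)$. Put
\begin{equation}\label{U}
U_l=\{Ra:a\in Y,\ \varrho(a,0)\leq2^{-l}\}\quad\text{for $l\in\Z_+$}.
\end{equation}
Every neighborhood of zero in $X$ contains some $U_l$, and
$U_{l+1}+U_{l+1}\subseteq U_l$. Moreover, if $w_l\in U_l$ for $l>j$,
then $\sum_{l>j}w_l$ converges in $X$ to an element of $U_j$.

\begin{lemma}\label{crit}
Let $T_n\in L(X)$ for $n\in\N$, and let $D$ be a linear subspace of
$X$ containing a countable dense subset of $X$. Assume that for all
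$x,y\in D$ and $l,N\in\N$ there are $n>N$ and $u\in D$ such that
$$
u,\ T_1u,\ \dots,\ T_Nu\in U_l\quad\text{and}\quad T_n(x+u)-y\in U_l.
$$
Then $\{T_n:n\in\N\}$ is universal.
\end{lemma}

\begin{proof}
Let $\{y_j\}_{j\in\N}\subset D$ take each value of a countable dense
set infinitely often. Choose inductively $u_j\in D\cap U_j$ and
$n_1<n_2<\dots$ such that $T_{n_i}u_j\in U_j$ for $i<j$ and
$T_{n_j}(u_1+\dots+u_j)-y_j\in U_j$. Then $x=\sum u_j$ converges, and
$$
T_{n_j}x-y_j=\bigl(T_{n_j}(u_1+\dots+u_j)-y_j\bigr)+
\sum_{l>j}T_{n_j}u_l\in U_j+U_j.
$$
Thus $T_{n_j}x-y_j\to0$, and the orbit of $x$ is dense.
\end{proof}

Fix now $X\in\NN$ and a non-trivial countable locally indicable group
$G$. Such a group is infinite. We use the sets (\ref{U}) with $Y=F_0$
and $R=J|_{F_0}$. We first build an algebraic model of the action and
then transfer it to $X$.

\subsection{The module}

Let $E$ be the direct sum of the trivial $G$-module with basis
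$\{z_i\}_{i\in\N}$ and the free left $\K[G]$-module with basis
$\{u_n\}_{n\in\N}$. We call the $z_i$ and the $u_n$ the {\it
generators}.

Write $G\setminus\{1\}=\{h_1,h_2,\dots\}$ without repetitions. For
$k=1,2,\dots$ in turn, list the pairs $(y,h_k)$ with
$y\in\{z_i:i\leq k\}\cup\{u_i:i<k\}$. This produces a sequence
$\{(y_n,g_n)\}_{n\in\N}$ with the following properties:
\begin{itemize}\itemsep=-2pt
\item[(a1)]$y_n$ is one of the $z_i$, or one of the $u_i$ with $i<n$;
\item[(a2)]$g_n\neq1$, and each element of $G$ occurs among the $g_n$
only finitely often;
\item[(a3)]for each generator $y$, the pair $(y,g)$ occurs for all but
finitely many $g\in G$.
\end{itemize}
Define $v_n\in E$ by
\begin{equation}\label{rel}
y_n=g_nu_n+v_n.
\end{equation}
Choose finite sets $\{1\}=B_0\subseteq B_1\subseteq\dots$ with union
$G$ such that $B_rB_r\subseteq B_{r+1}$. Let $r(n)$ be the largest
$r\in\Z_+$ for which $B_{2r}\cap B_{2r}g_n=\varnothing$. By (a2),
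$r(n)$ is well defined and $r(n)\to\infty$.

For each $r$, let $\Xi_r$ be the ordered basis of $\K[B_{2r}]$ given
by Lemma~\ref{flag} for the sets $C_m=B_{r+m}$, $0\leq m\leq r$. The
finite ordered sets
$$
\{\xi u_n:\xi\in\Xi_{r(n)}\}\quad\text{and}\quad
\{\xi v_n:\xi\in\Xi_{r(n)}\}
$$
will be called {\it blocks} of {\it radius} $r(n)$. The {\it level}
of $\xi u_n$ and of $\xi v_n$ is the least $m\in\Z_+$ such that
$\xi\in\K[B_{r(n)+m}]$.

The $z_i$ and the vectors of all blocks are linearly independent.
Indeed, consider a non-trivial linear combination in which some block
occurs, and let $n$ be the largest index of such a block. By (a1) and
(\ref{rel}), the $u_n$-coordinate of the combination is
$\xi-\eta g_n$, where $\xi,\eta\in\K[B_{2r(n)}]$ are not both zero.
The supports of $\xi$ and $\eta g_n$ are disjoint, so this coordinate
is non-zero.

Complete this independent set to a linear basis of $E$, and give the
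added vectors pairwise different levels in $\Z_+$ in an arbitrary
way. Enumerate the basis vectors other than the $z_i$ as
$\{e_j\}_{j\in\N}$, and let $\lambda(j)$ be the level of $e_j$.

Call a pair $(g,j)\in G\times\N$ {\it regular} if $e_j$ lies in a
block whose radius $r$ satisfies $r>\lambda(j)$ and $g\in B_r$. We
need two properties of this notion.
\begin{itemize}\itemsep=-2pt
\item[(b1)]For fixed $g$ and $m$, the pair $(g,j)$ is regular for all
but finitely many $j$ with $\lambda(j)=m$.
\item[(b2)]If $(g,j)$ is regular, then
$(g-1)e_j=\sum_i\alpha_{i,j}(g)e_i$, where the sum involves only
vectors $e_i$ that precede $e_j$ in its block and have
$\lambda(i)\leq\lambda(j)+1$.
\end{itemize}
Property (b1) holds because $r(n)\to\infty$, the blocks are finite,
and at most one added vector has level $m$. For (b2), note that if
$\xi\in\Xi_r\cap\K[B_{r+m}]$, $m<r$ and $g\in B_r$, then
$g\xi\in\K[B_{r+m+1}]\subseteq\K[B_{2r}]$. Now apply (\ref{flag}.1)
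and (\ref{flag}.2).

\subsection{The operators}

Apply Lemma~\ref{bio} to the level function $\lambda$. For positive
numbers $c_j$, to be chosen below, define a linear map
$$
\iota:E\to X,\qquad \iota z_i=d_i,\quad \iota e_j=c_jx_j.
$$
Its range is dense by (\ref{bio}.2). For a regular pair $(g,j)$ put
$$
b_{g,j}=c_j^{-1}\sum_i\alpha_{i,j}(g)c_ia_i\in
F_0\oplus\dots\oplus F_{\lambda(j)+1},\quad\text{so that}\quad
Jb_{g,j}=c_j^{-1}\iota\bigl((g-1)e_j\bigr).
$$
Let $c_j=1$ if $e_j$ is in no block. Inside a block we proceed in two
steps.

In the first step, in the $\omega$-case, we put all $c_j=1$. In the
Banach case we choose the $c_j$ one after another, in the order of
the block, so large that
\begin{equation}\label{small}
\|\psi_j\|\,\|b_{g,j}\|\leq2^{-j}\quad\text{whenever $(g,j)$ is regular}.
\end{equation}
This is possible by (b2), since for a given $j$ only finitely many
pairs $(g,j)$ are regular.

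In the second step we multiply all $c_j$ of the block by one small
positive number. This does not change the vectors $b_{g,j}$. For
$h\in B_{r(n)}$, the vectors $hu_n$ and $hv_n$ are combinations of
level $0$ vectors of their blocks, by (\ref{flag}.1). Hence we can
achieve
\begin{equation}\label{wait}
\iota(hu_n)\in U_n\quad\text{and}\quad\iota(hv_n)\in U_n\qquad
\text{for all $n\in\N$ and $h\in B_{r(n)}$}.
\end{equation}

For $g\in G$, $m\in\Z_+$ and $a\in F_m$ put
$$
K_ga=\sum_{\lambda(j)=m}c_j^{-1}\psi_j(a)\,\iota\bigl((g-1)e_j\bigr).
$$
We claim that this defines an operator from $F_m$ to $X$. By (b1), it
is enough to check that the series $\sum\psi_j(a)b_{g,j}$, taken over
the regular pairs $(g,j)$ with $\lambda(j)=m$, defines an operator
from $F_m$ to $F_0\oplus\dots\oplus F_{m+1}$. In the Banach case this
follows from (\ref{small}). In the $\omega$-case, (\ref{bio}.3) shows
that a given coordinate is non-zero for only finitely many $a_i$.
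These belong to finitely many blocks, so the coordinate is non-zero
for only finitely many $b_{g,j}$. Thus each coordinate of the series
is a finite sum of continuous functionals. The claim follows.

A linear map from a countable direct sum to a topological vector
space is continuous if it is continuous on each summand, because a
countable direct sum has the box topology. So $K_g\in L(F,X)$, and we
can put
$$
T_g=I+K_gP\in L(X).
$$
By (\ref{bio}.1), we have $T_g\iota z_i=\iota z_i=\iota(gz_i)$ and
$T_g\iota e_j=\iota e_j+\iota((g-1)e_j)=\iota(ge_j)$. Hence
\begin{equation}\label{inter}
T_g\iota w=\iota(gw)\quad\text{for all $g\in G$ and $w\in E$}.
\end{equation}
Since $\iota(E)$ is dense, $\{T_g\}_{g\in G}$ is an operator group.

\subsection{Hereditary hypercyclicity}

Call a family $\{w_g\}_{g\in G}$ in $E$ {\it null} if for every
$h\in G$ and $l\in\N$ we have $\iota(hw_g)\in U_l$ for all but
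finitely many $g$. Null families form a vector space. A null family
stays null if we change finitely many terms, permute the indices, or
multiply all terms by a fixed element of $G$.

We claim that each $y\in E$ can be written as
\begin{equation}\label{dec}
y=gp_g+q_g\quad\text{for all $g\in G$},
\end{equation}
with null families $\{p_g\}$ and $\{q_g\}$. The vectors with this
property form a linear subspace. It is $G$-invariant, since
(\ref{dec}) implies $hy=gp_{h^{-1}g}+hq_{h^{-1}g}$. So it suffices to
consider a generator $y$. By (a3), for all but finitely many $g$
there is $n=n(g)$ with $(y_n,g_n)=(y,g)$. Different $g$ give
different $n$. Put $p_g=u_n$ and $q_g=v_n$, and for the remaining $g$
put $p_g=0$ and $q_g=y$. Then (\ref{dec}) holds by (\ref{rel}). The
two families are null by (\ref{wait}), because $r(n)\to\infty$. This
proves the claim.

Let $x,y\in E$. Write $y=gp_g+q_g$ and
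$x=g^{-1}p'_{g^{-1}}+q'_{g^{-1}}$ with null families, and put
$w_g=p_g-q'_{g^{-1}}$. Then
$$
g(x+w_g)-y=p'_{g^{-1}}-q_g.
$$
Thus both $\{w_g\}$ and $\{g(x+w_g)-y\}$ are null. Let
$\{\gamma_n\}_{n\in\N}$ be any sequence of pairwise different elements
of $G$. By (\ref{inter}), the operators $T_{\gamma_n}$ satisfy the
hypothesis of Lemma~\ref{crit} with $D=\iota(E)$: for the vectors
$\iota x$ and $\iota y$, take $u=\iota w_{\gamma_n}$ with $n$ large.
Hence $\{T_{\gamma_n}:n\in\N\}$ is universal, and Theorem~\ref{main}
is proved.

\subsection{Proofs of Corollary~\ref{sums} and Theorem~\ref{lb}}

The direct sums in Corollary~\ref{sums} belong to $\NN$ by
(\ref{examples}.1). For ${\mathcal D}(\Omega)$ we use
(\ref{examples}.2). If the $n$th step consists of the functions
supported by the compact set $Q_n\subset\Omega$, let $p_n$ be the
supremum of the modulus over a closed ball in $\Omega\setminus Q_n$.
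The corollary now follows from Theorem~\ref{main}.

We turn to Theorem~\ref{lb}. A space with a hypercyclic operator is
infinite dimensional, so (\ref{lb}.1) implies (\ref{lb}.2) by
Theorem~S2 and (\ref{examples}.3). Next, (\ref{lb}.2) implies
(\ref{lb}.3). For $X\in\NN$ this is Theorem~\ref{main}, and for
$X\in\M$ we restrict the group of Theorem~S1 to $\Z^k$. The
implications from (\ref{lb}.3) to (\ref{lb}.4) and from (\ref{lb}.4)
to (\ref{lb}.1) are clear.

\section{Groups acting on a space with few operators}

We use three known results. The first is due to Gowers and Maurey
\cite{gm} and holds over both scalar fields. Ferenczi \cite{fer}
showed that all complex hereditarily indecomposable spaces have the
same property of operators.

\begin{thmgm}
There is a Banach space $Y$ with a basis such that every operator
from an infinite dimensional block subspace of $Y$ into $Y$ is a
scalar multiple of the inclusion plus a strictly singular operator.
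\end{thmgm}

Recall that an operator between Banach spaces is strictly singular if
it is not bounded below on any infinite dimensional subspace. Such
operators form an operator ideal. The second result is
\cite[Theorem~12.3]{sh1}, and the third is due to Hall and Kulatilaka
\cite{hk} and to Kargapolov.

\begin{thmsc}
A non-zero topological vector space of finite or countable algebraic
dimension carries no hereditarily universal sequence of operators.
\end{thmsc}

\begin{thmhk}
An infinite group, all of whose finitely generated subgroups are
finite, has an infinite abelian subgroup.
\end{thmhk}

Take infinite sets $A_0\subset A_1\subset\dots\subset\N$ with all
$A_{n+1}\setminus A_n$ infinite. Let $Z_n$ be the closed span of the
basis vectors of $Y$ with indices in $A_n$, and let $Z$ be the
inductive limit of the $Z_n$. The limit is strict, so each $Z_n$ is a
closed proper subspace of $Z$ with its own topology, and every
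operator on $Z$ maps each step into a step. By (\ref{examples}.3),
$Z\in\NN$.

By Theorem~GM, the restriction of $T\in L(Z)$ to $Z_n$ is a scalar
plus a strictly singular operator. Restricting further to $Z_0$, we
see that the scalar does not depend on $n$. Thus the operators that
are strictly singular on every step form a two-sided ideal
${\mathcal S}$ of codimension one in $L(Z)$. The operators that have
finite rank on every step form a smaller two-sided ideal
${\mathcal F}$.

Let $\{T_g\}_{g\in G}$ be an operator group on $Z$. Then
$$
T_g=\chi(g)(I+S_g),
$$
where $\chi:G\to\K\setminus\{0\}$ is a homomorphism and
$S_g\in{\mathcal S}$. The operators $I+S_g$ also form an operator
group, so
\begin{equation}\label{coc}
S_{gh}=S_g+S_h+S_gS_h.
\end{equation}
The set $N=\{g\in G:S_g\in{\mathcal F}\}$ is a normal subgroup of $G$.
The next proof adapts the rescaling argument of Thurston's stability
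theorem \cite{thu}.

\begin{lemma}\label{thurston}
Every finitely generated subgroup $H$ of $G$ that is not contained in
$N$ has a homomorphism onto $\Z$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $H$. Since
$\Sigma\not\subseteq N$, there are $n$ and $m$ such that
$V=\{(S_sx)_{s\in\Sigma}:x\in Z_n\}$ is an infinite dimensional
subspace of $Z_m^\Sigma$. For each finite $B\subset H$, the operator
$$
Z_m^\Sigma\to Y^{B\times\Sigma},\qquad
(y_s)_{s\in\Sigma}\mapsto(S_gy_s)_{g\in B,\,s\in\Sigma},
$$
is strictly singular, so it is not bounded below on $V$. Hence there
are $x_i\in Z_n$ with
$$
\max_{s\in\Sigma}\|S_sx_i\|=1\quad\text{and}\quad
\lim_{i\to\infty}\|S_gS_sx_i\|=0\ \ \text{for all $g\in H$ and $s\in\Sigma$}.
$$
Passing to a subsequence, we can assume that the maximum is always
attained at the same $s_0$. Choose $f_i\in Y'$ of norm one with
$f_i(S_{s_0}x_i)=1$, and put $\theta_i(g)=f_i(S_gx_i)$. Passing to a
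further subsequence, we can assume that $\theta_i(s)$ converges for
every $s\in\Sigma$. By (\ref{coc}),
$$
\theta_i(gs)-\theta_i(g)-\theta_i(s)\to0\quad
\text{for all $g\in H$ and $s\in\Sigma$}.
$$
Induction on word length shows that $\theta_i$ converges pointwise to
a homomorphism $\theta:H\to(\K,+)$. Since $\theta(s_0)=1$, the group
$\theta(H)$ is non-zero, finitely generated, abelian and torsion
free. It therefore maps onto $\Z$.
\end{proof}

\begin{lemma}\label{finite}
If $\{T_g\}_{g\in G}$ is hereditarily hypercyclic, then $G$ is
countable and $N$ is finite.
\end{lemma}

\begin{proof}
Suppose that $G$ is uncountable. Then there are uncountable sets
$G\supseteq\Gamma_0\supseteq\Gamma_1\supseteq\dots$ and numbers $m(n)$
such that $T_g(Z_n)\subseteq Z_{m(n)}$ for all $g\in\Gamma_n$. Pick
pairwise different $g_n\in\Gamma_n$. For each $x\in Z$, the set
$\{T_{g_n}x:n\in\Z_+\}$ lies in a single step and so is not dense.
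This is a contradiction.

Suppose that $N$ is infinite. By Theorem~HK, it has an infinite
subgroup $H$ that is finitely generated or abelian. The family
$\{T_h:h\in H\}$ is universal, so $S_h\neq0$ for some $h\in H$. If
$H$ is abelian, let $L=\ker S_h$ for such an $h$. If $H$ is generated
by a finite set $\Sigma$, let $L=\bigcap_{s\in\Sigma}\ker S_s$, which
is the space of vectors fixed by all $I+S_h$ with $h\in H$.

In both cases $L$ is a proper closed subspace invariant under all
$T_h$ with $h\in H$. Its codimension is at most countable, because
operators from ${\mathcal F}$ have ranges of at most countable
dimension. A sequence of pairwise different elements of $H$ induces a
hereditarily universal sequence of operators on $Z/L$. This
contradicts Theorem~S3.
\end{proof}

\subsection{Proof of Theorem~\ref{groups}}

Assume (\ref{groups}.3). Apply Theorem~\ref{main} to $G/N$ and compose
with the quotient map. This map sends infinite sets to infinite sets,
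so (\ref{groups}.1) holds. Next, (\ref{groups}.1) implies
(\ref{groups}.2) by Theorem~S2 and (\ref{examples}.3).

Assume (\ref{groups}.2). Then $G$ has a hereditarily hypercyclic
action on $Z$. By Lemma~\ref{finite}, $G$ is countable and the normal
subgroup $N$ defined above is finite. A non-trivial finitely
generated subgroup of $G/N$ is isomorphic to $H/(H\cap N)$ for some
finitely generated $H\not\subseteq N$. Lemma~\ref{thurston} gives a
homomorphism of $H$ onto $\Z$, and it must vanish on the finite group
$H\cap N$. Hence $G/N$ is locally indicable.

\section{Groups with a continuous parameter}

In this section we prove the three parts of Theorem~\ref{cont}.

\begin{proof}[Proof of $(\ref{cont}.1)$]
Restricting the group to a line, we can assume that $k=1$. Uniform
continuity gives a continuous seminorm $p$ with the following
property. For each continuous seminorm $q$ there is $\delta_q>0$ such
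that $q(T_tx-x)\leq p(x)$ for all $x$ and $|t|\leq\delta_q$. Taking
$q=p$ and iterating, we find $C$ with $p(T_tx)\leq Cp(x)$ for
$|t|\leq1$. The identity
$$
T_t-I=(T_{t/N}-I)\sum_{j=0}^{N-1}T_{jt/N}
$$
with $N\geq1/\delta_q$ now gives $q(T_tx-x)\leq NCp(x)$ for
$|t|\leq1$. Hence the set $B=\{T_tx-x:|t|\leq1,\ p(x)\leq1\}$ is
bounded. The same identity with $N\geq|t|$ shows that every vector
$T_tx-x$ is a scalar multiple of an element of $B$.

Let $x$ be a hypercyclic vector for $T_1$. The vectors $T_nx-x$,
$n\in\N$, are dense, and they are multiples of vectors $b_n\in B$. By
sequential completeness, $\{2^{-n}b_n\}$ is an $\ell_1$-sequence, and
its span is dense.

Finally, $T_1-I$ vanishes on $\ker p$, and its range contains the
dense set of vectors $T_nx-x$. If the topology were weak, the space
would be finite dimensional, which is impossible since $T_1$ is
hypercyclic.
\end{proof}

\begin{proof}[Proof of $(\ref{cont}.2)$]
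Argyros and Haydon \cite{ah} constructed a real Banach space with dual
isomorphic to $\ell_1$ on which every operator is a scalar plus a
compact operator. Let $A$ be this space, or its complexification if
$\K=\C$. Since $\ell_1$ is separable and has the approximation
property, $L(A)$ is norm separable. Let $X_n=A^n$ be the steps of
$X=\bigoplus_{n=1}^\infty A$, normed by the sum of the norms of the
components. Write $\|T\|_n$ for the norm of the restriction of
$T\in L(X)$ to $X_n$.

Let $\{T_t\}_{t\in\R^k}$ be a strongly continuous group on $X$. Each
compact subset of $X$ lies in a step. By the Baire theorem and the
uniform boundedness principle, for each $n$ the operators $T_t$ with
$|t|\leq1$ map $X_n$ into one step $X_m$, and
$C_n=\sup_{|t|\leq1}\|T_t\|_n$ is finite.

Cover the separable space $L(X_n,X_m)$ by countably many closed balls
of radius $\epsilon$. Their preimages under $t\mapsto T_t|_{X_n}$ are
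closed subsets of the unit ball of $\R^k$, so one of them has an
interior point $s$. For small $h$ we get
$$
\|T_h-I\|_n=\|T_{-s}(T_{s+h}-T_s)\|_n\leq2\epsilon C_m.
$$
Thus $\|T_h-I\|_n\to0$ as $h\to0$, for every $n$.

Let $x\in X_n$, with $m$ as above, and let $t\in\R^k$. Choose a
positive integer $d\geq|t|$. There are $l$ and $C$ such that
$T_{st}x\in X_l$ and $\|T_{st}x\|\leq C$ for $0\leq s\leq1$. For
$N\in\N$ put $M=dN$ and $S=T_{t/M}$. Division of $z^M$ by $(z-1)^N$
gives
$$
T_tx=S^Mx=\sum_{i=0}^{N-1}\binom Mi(S-I)^ix+
\sum_{j=0}^{M-N}\binom{M-1-j}{N-1}(S-I)^NS^jx.
$$
The first sum lies in $X_m$, because $|it/M|\leq1$ for $i<N$. In the
second sum, all vectors $(S-I)^iS^jx$ with $i\leq N$ lie in $X_l$,
and the coefficients add up to $\binom MN\leq2^{dN}$. So the distance
from $T_tx$ to $X_m$ is at most
$$
C\bigl(2^d\,\|T_{t/(dN)}-I\|_l\bigr)^N,
$$
which tends to zero as $N\to\infty$. Hence the whole orbit of $x$
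lies in $X_m$ and is not dense.
\end{proof}

\begin{proof}[Proof of $(\ref{cont}.3)$]
Let ${\mathcal H}$ be the Hilbert space of functions $x$ on
$\R^k\times\N$ with
$\sum_r\int|x(s,r)|^2e^{-|s|}\,ds<\infty$. For $m\in\Z_+$, let
${\mathcal H}_m$ consist of the $x\in{\mathcal H}$ that vanish almost
everywhere on $\{(s,r):|s|\leq r-m\}$. The spaces ${\mathcal H}_0$ and
${\mathcal H}_{m+1}\ominus{\mathcal H}_m$ are infinite dimensional.
So the inductive limit $X$ of the ${\mathcal H}_m$ is isomorphic to
$\bigoplus_{n=1}^\infty\ell_2$.

The translations $T_tx(s,r)=x(s+t,r)$ form a strongly continuous
group on ${\mathcal H}$. They also form one on $X$, since
$T_t({\mathcal H}_m)\subseteq{\mathcal H}_{m+l}$ for $|t|\leq l$. Let
$D$ be the space of compactly supported functions in ${\mathcal H}$.
It lies in $X$ and contains a countable dense subset of each step.
For $x\in D$ we have $T_tx\in{\mathcal H}_0$ for large $|t|$, and
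$\|T_tx\|\to0$ as $|t|\to\infty$. If $|t_n|\to\infty$, then
Lemma~\ref{crit} applies to the operators $T_{t_n}$, with $R$ the
inclusion of ${\mathcal H}_0$ and $u=T_{-t_n}y$ for large $n$.
\end{proof}

\section{Concluding remarks}

In the proof of Theorem~\ref{main}, local indicability was needed
only for the estimate (\ref{small}), which belongs to the Banach
case. In the $\omega$-case one can take $\Xi_r=B_{2r}$. Thus every
countably infinite group has a hereditarily hypercyclic action on
$Y\times\bigoplus_{n=1}^\infty\omega$, for any separable topological
vector space $Y$. On the other hand, the condition in
Definition~\ref{defN} cannot be relaxed to $P_nJ(F_n)\neq\{0\}$. The
space $\phi$ satisfies the relaxed condition, and Theorem~S3 applies
to it.

The space $Z$ that forces local indicability was not built as a
direct sum. Our results therefore give only a sufficient condition in
the following problem.

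\begin{question}
Which groups have a hereditarily hypercyclic action on every direct
sum of a sequence of separable infinite dimensional Banach spaces?
\end{question}

By Theorem~\ref{cont}, the existence of groups with a continuous
parameter on a direct sum depends on the summands. We do not know
where the boundary lies.

\begin{question}
For which separable Banach spaces $A$ does $\bigoplus_{n=1}^\infty A$
carry a strongly continuous hereditarily hypercyclic group
$\{T_t\}_{t\in\R}$?
\end{question}

\end{document}
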